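\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\items}{\mathcal{M}}
\newcommand{\agents}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On Best-of-Both-Worlds EFX Allocations with Bounded Charity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lotteries over allocations of indivisible items to $n$ agents with arbitrary monotone valuations. It is known that some allocation is envy-free up to any item (EFX) and leaves unallocated at most $n-1$ items, which even together are envied by no agent. We ask how much ex-ante fairness is compatible with this ex-post guarantee, known as EFX with bounded charity. Earlier work obtained ex-ante $\frac12$-envy-freeness with no bound on the number of unallocated items. With the bound, it obtained ex-ante $\frac12$-proportionality for subadditive valuations.

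Our main result is that nothing needs to be lost. Every instance with monotone valuations has a lottery that is ex-post EFX with bounded charity and ex-ante exactly envy-free, even in the sense of stochastic dominance. A lottery with the same ex-post guarantee and no envy in expectation can be computed in pseudo-polynomial time, and in polynomial time if the ex-post inequalities are relaxed by a factor of $1+\epsilon$. The proof resembles an argument that Babaioff, Ezra and Feige used for fair shares: ex-post guarantees are measured against thresholds, and the ex-ante analysis tracks only value above these thresholds.
\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible items is to be divided, without payments, among a set $\agents$ of $n\ge2$ equally entitled agents. Agent $i$ has a valuation $v_i:2^{\items}\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. We assume only that it is \emph{monotone}, meaning that $v_i(S)\le v_i(T)$ for $S\subseteq T$. An \emph{allocation} $A=(A_1,\dots,A_n)$ gives the agents pairwise disjoint bundles. The remaining items form the \emph{pool} $P=\items\setminus\bigcup_i A_i$, and $A$ is \emph{complete} if its pool is empty. A \emph{lottery} is a probability distribution over allocations.

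When two agents want the same single item, the one who does not get it is envious, but a coin toss treats them equally. A \emph{best-of-both-worlds} (BoBW) result extends this remedy to general instances. It provides a lottery that is fair before the draw (ex-ante), all of whose outcomes are nearly fair (ex-post). With general valuations the two demands may conflict, as the following example shows. Conflicts of this kind were exhibited in~\cite{FMNP24}.

\begin{example}\label{ex:pool}
There are two agents and three items $a,b,c$. Single items are worth $1$, except that $v_1(\{a\})=v_2(\{b\})=2$. Pairs are worth $3$, except that $v_1(\{b,c\})=v_2(\{a,c\})=K$ for a large number $K$. Both agents value $\items$ at $K$.

Suppose that all items must be allocated, and that envy must vanish whenever an item is removed from the envied bundle. Then some agent receives exactly one item, and it must be her favorite. This leaves the allocations $(\{a\},\{b,c\})$ and $(\{a,c\},\{b\})$. In each of them, the agents' values for their own bundles add up to $5$, and their values for each other's bundles add up to $K+1$. So in every lottery over the two, some agent expects the other bundle to be at least $\frac{K+1}{5}$ times as valuable as her own. On the other hand, $(\{a\},\{b\})$ has no envy at all, and it leaves out just one item, which neither agent prefers to her bundle.
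\end{example}

Thus one must be allowed to leave some items to charity. The charity must also be limited, since the empty allocation is trivially free of envy. In this paper we show that the standard limit from the deterministic theory already suffices for exact ex-ante envy-freeness.

\subsection{Terminology and Notation}

We begin with ex-post notions. Agent $i$ \emph{envies} a set $S$ if $v_i(S)>v_i(A_i)$, and agent $j$ is \emph{unenvied} if no agent envies $A_j$. An allocation is \emph{EF1} if, whenever $i$ envies $A_j$, there is an item $g\in A_j$ such that she does not envy $A_j\setminus\{g\}$. It is \emph{$\beta$-EFX} if $v_i(A_i)\ge\beta\, v_i(A_j\setminus\{g\})$ for all $i,j$ and all $g\in A_j$. It is \emph{EFX} if this holds with $\beta=1$.

\begin{definition}\label{def:charity}
An allocation $A$ with pool $P$ is \emph{EFX with bounded charity} if
\begin{enumerate}
\item[(a)] $v_i(A_i)\ge v_i(A_j\setminus\{g\})$ for all $i,j\in\agents$ and $g\in A_j$;
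\item[(b)] $v_i(A_i)\ge v_i(P)$ for all $i\in\agents$; and
\item[(c)] $|P|$ is smaller than the number of unenvied agents. In particular, $|P|\le n-1$.
\end{enumerate}
\end{definition}

Chaudhury, Kavitha, Mehlhorn and Sgouritsa~\cite{CKMS21} proved that such an allocation exists for all monotone valuations.

We turn to ex-ante notions. A lottery is \emph{ex-ante $\alpha$-EF} if $\E[v_i(A_i)]\ge\alpha\,\E[v_i(A_j)]$ for all $i,j$, and \emph{ex-ante EF} (envy-free) if this holds with $\alpha=1$. It is \emph{ex-ante $\alpha$-proportional} if $\E[v_i(A_i)]\ge\alpha\, v_i(\items)/n$ for all $i$. It is \emph{stochastically envy-free} if
\[
\Pr[v_i(A_i)\ge\tau]\ \ge\ \Pr[v_i(A_j)\ge\tau]\qquad\text{for all } i,j\in\agents \text{ and }\tau\in\mathbb{R}.
\]
Integrating over $\tau\ge0$ shows that a stochastically envy-free lottery is ex-ante EF. It remains so if each $v_i$ is replaced by an increasing function of $v_i$, so the agents need not be risk neutral. This notion compares values of bundles. It differs from the dominance notion used for additive valuations in~\cite{AFSV24}, which compares expected numbers of top-ranked items.

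Finally, $v_i$ is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$, and \emph{additive} if equality holds for all disjoint $S,T$.

\subsection{Previous BoBW Results Beyond Additive Valuations}

For additive valuations, Aziz, Freeman, Shah and Vaish~\cite{AFSV24} constructed an ex-ante EF lottery over complete EF1 allocations. They round a fractional allocation, which works because additive expected values depend only on the probability of receiving each item. For more general valuations, the best envy-based results that we know of are the following two. The first is due to Feldman, Mauras, Narayan and Ponitka.

\begin{theorem}[\cite{FMNP24}]\label{thm:FMNP}
For subadditive valuations there is a lottery over complete allocations that is ex-ante $\frac12$-EF, and ex-post EF1 and $\frac12$-EFX. It can be sampled in polynomial time.
\end{theorem}

The second is due to Kavitha, Panchapakesan, Vaish, Viswanathan and Yadav, and is the closest to our work.

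\begin{theorem}[\cite{KPVVY25}]\label{thm:KPVVY}
For monotone valuations there is an ex-ante $\frac12$-EF lottery whose outcomes satisfy (a) and (b). For subadditive valuations there is an ex-ante $\frac12$-proportional lottery whose outcomes satisfy (a), (b) and $|P|\le n-1$.
\end{theorem}

Theorem~\ref{thm:KPVVY} leaves open whether the factor $\frac12$ can be removed. It also leaves open whether any ex-ante envy guarantee can be kept when the size of the pool is bounded.

\subsection{Our Contributions}

We answer both questions positively, with a single lottery. We first describe the tool and then state the results.

\subsubsection{Thresholds and Eligibility}

Our tool has a parallel in the BoBW theorem of Babaioff, Ezra and Feige~\cite{BEF22} for fair shares under additive valuations. They give each agent a threshold, her \emph{truncated proportional share} $TPS_i$, which is the largest $\tau$ with $\sum_{g\in\items}\min\{v_i(\{g\}),\tau\}=n\tau$. Items that reach the threshold are called exceptional. In the ex-ante analysis, an agent without an exceptional item is counted as receiving exactly her threshold, so the ex-ante problem becomes one of matching exceptional items to agents. The ex-post guarantee refers to the threshold, and holds whichever matching is drawn.

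We use a similar separation for envy, with two differences. Our exceptional objects are sets of items, and our thresholds are found together with the allocation.

Given a vector $t\in\mathbb{R}^n_{\ge0}$ of \emph{thresholds}, a set $S\subseteq\items$ is \emph{ordinary} if $v_i(S)\le t_i$ for every agent $i$. Otherwise it is \emph{exceptional}.

\begin{definition}\label{def:rule}
An \emph{eligibility rule} specifies, for each set $S$ and each threshold vector $t$, which agents are \emph{eligible} for $S$ at $t$. It must satisfy the following conditions.
\begin{enumerate}
\item[(E1)] If $k$ is eligible for $S$ at $t$, then $v_k(S)\ge t_k$. If $S$ is ordinary at $t$, the converse also holds.
\item[(E2)] Every exceptional set has an eligible agent.
\item[(E3)] If $k$ is eligible for $S$ at $t$, she is eligible for $S$ at every $t'\ge t$ with $t'_k=t_k$.
\item[(E4)] For fixed $k$ and $S$, the vectors $t$ at which $k$ is eligible for $S$ form a closed set.
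\end{enumerate}
\end{definition}

\begin{proposition}\label{pro:rule}
For all monotone valuations and every eligibility rule, there are an allocation $A$ that is EFX with bounded charity and a threshold vector at which every agent $k$ is eligible for $A_k$.
\end{proposition}

In the procedure of~\cite{CKMS21}, sets are compared with the agents' current bundles, and no agent's value is allowed to fall. An agent who wins a contested bundle therefore keeps her gain. When sets are compared with thresholds, she can later be moved to a worse bundle, as long as it reaches her threshold. Proposition~\ref{pro:rule} captures the freedom that this creates.

\subsubsection{Our Best-of-Both-Worlds Results}

Our main result is obtained by applying Proposition~\ref{pro:rule} to a family of eligibility rules.

\begin{theorem}\label{thm:main}
Every instance with monotone valuations has a lottery that is stochastically envy-free (and hence ex-ante EF), and all of whose outcomes are EFX with bounded charity.
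\end{theorem}

No ex-ante factor larger than $1$ is possible, as two agents who want a single item show. By Example~\ref{ex:pool}, no positive factor is possible if the pool must be empty.

For computation, we assume that values are integers in $[0,V]$, where $V\ge2$, and that they are accessed by value queries.

\begin{theorem}\label{thm:alg}
For monotone valuations, a deterministic algorithm can list an exactly ex-ante EF lottery, supported on at most $n(n-1)+1$ allocations, with either of the following guarantees.
\begin{enumerate}
\item Given a rational $\epsilon\in(0,1]$, every outcome satisfies (c), and satisfies (a) and (b) with their left-hand sides multiplied by $1+\epsilon$. The running time is polynomial in $n$, $m$, $\log V$ and $1/\epsilon$.
\item Every outcome is EF1 and satisfies (c). The running time is polynomial in $n$, $m$ and $\log V$.
\end{enumerate}
\end{theorem}

Since values are integers, part~1 with $\epsilon=\frac1{V+1}$ gives exact EFX with bounded charity in pseudo-polynomial time.

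Theorem~\ref{thm:main} also improves the known guarantees for subadditive valuations, including those for complete allocations.

\begin{corollary}\label{cor:sub}
For subadditive valuations:
\begin{enumerate}
\item The lottery of Theorem~\ref{thm:main} is ex-ante $\frac{n}{n+1}$-proportional.
\item Some lottery over complete allocations is ex-ante $\frac23$-EF and ex-post $\frac12$-EFX.
\item Some lottery over complete allocations is ex-ante $\frac{n}{2n-1}$-EF, and ex-post EF1 and $\frac12$-EFX.
\end{enumerate}
\end{corollary}

For additive valuations, it shows that the ex-post share guarantee of~\cite{BEF22}, obtained there together with ex-ante proportionality, is compatible with ex-ante envy-freeness.

\begin{corollary}\label{cor:add}
For additive valuations, some lottery over complete allocations is ex-ante EF and gives every agent $i$ at least $\frac12 TPS_i$ ex-post.
\end{corollary}

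Both corollaries are proved in Appendix~\ref{app:proofs}.

\subsection{Additional Related Work}

Complete EF1 allocations exist for all monotone valuations~\cite{LMMS04}. EFX was introduced in~\cite{CKMPSW19}, and donating items in order to achieve it was proposed in~\cite{CGH19}. Complete EFX allocations need not exist for three or more agents with monotone valuations~\cite{AMMSW26}. Other BoBW results concern fractionally subadditive and subadditive valuations~\cite{AMSS23,Feige26}, and mixtures of goods and chores~\cite{ABLMSTW26}. Cole and Tao~\cite{CT21} obtain envy-free and efficient lotteries over families of allocations that are closed under swapping bundles. The family of EFX allocations does not have this property.

Several of our tools come from earlier work. The exchanges in Lemma~\ref{lem:improve} are those of~\cite{CKMS21}, with eligibility in place of envy. The raising of thresholds resembles the ascending auctions of~\cite{DGS86}. The rule in Section~\ref{sec:alg} produces allocations that are envy-freeable, in the sense of~\cite{HS19}, for rescaled valuations. Answering a dual vector by means of a stationary distribution is familiar from the existence proof for correlated equilibria~\cite{HS89}. Turning such a proof into an algorithm by the ellipsoid method follows~\cite{PR08}.

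\section{Preliminaries}

We use three facts about ordinary sets without further comment. The empty set is ordinary. Subsets of ordinary sets are ordinary. An ordinary set remains ordinary when thresholds rise.

A \emph{test} is a family $h=(h_{ij})_{i\ne j}$ of continuous nondecreasing functions $h_{ij}:\mathbb{R}_{\ge0}\to\mathbb{R}$. The \emph{score} of an allocation $A$ on $h$ is
\[
\Phi_h(A)=\sum_{i\ne j}\Big(h_{ij}\big(v_i(A_i)\big)-h_{ij}\big(v_i(A_j)\big)\Big),
\]
where the sum ranges over ordered pairs of distinct agents. The next lemma reduces the construction of a lottery to that of one allocation for each test.

\begin{lemma}\label{lem:minimax}
Let $\mathcal{S}$ be a set of allocations. If for every test $h$ some $A\in\mathcal{S}$ has $\Phi_h(A)\ge0$, then there is a stochastically envy-free lottery supported on $\mathcal{S}$.
\end{lemma}

\begin{proof}
Let $W_i$ be the finite set of values taken by $v_i$. Consider the finite zero-sum game in which the maximizer picks $A\in\mathcal{S}$, the minimizer picks $(i,j,\tau)$ with $i\ne j$ and $\tau\in W_i$, and the payoff is
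\[
\mathbf{1}[v_i(A_i)\ge\tau]-\mathbf{1}[v_i(A_j)\ge\tau].
\]
Given a mixed strategy $y$ of the minimizer, set $h_{ij}(x)=\sum_{\tau\in W_i,\,\tau\le x}y_{ij\tau}$ for $x\in W_i$. Extend $h_{ij}$ linearly between consecutive points of $W_i$, and as a constant beyond the last one. Then $h$ is a test, and the expected payoff of $A$ against $y$ is $\Phi_h(A)$. So the value of the game is nonnegative.

By the minimax theorem, some lottery on $\mathcal{S}$ has nonnegative expected payoff against every $(i,j,\tau)$. This is the required inequality for $\tau\in W_i$. Any other $\tau$ either defines the same events as the next larger point of $W_i$, or defines empty events.
\end{proof}

\section{Main Result: Exact Envy-Freeness with Bounded Charity}

We now prove Theorem~\ref{thm:main}, which we state again.

\medskip\noindent\textbf{Theorem~\ref{thm:main}.} \emph{Every instance with monotone valuations has a lottery that is stochastically envy-free (and hence ex-ante EF), and all of whose outcomes are EFX with bounded charity.}

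\subsection{Proof Overview}

We consider allocations in which every agent is eligible for her bundle and all proper subsets of bundles are ordinary. Such allocations are EFX. The proof has four steps.
\begin{enumerate}
\item If some group of agents holds only exceptional bundles, and no outsider is eligible for any of them, then the sum of the thresholds can be increased.
\item If there is no such group, and the pool is too valuable or too large, then the allocation can be improved with the thresholds unchanged.
\item An extremal choice of allocation and thresholds admits neither operation. This proves Proposition~\ref{pro:rule}.
\item For every test there is an eligibility rule that forces a nonnegative score. Lemma~\ref{lem:minimax} then provides the lottery.
\end{enumerate}

\subsection{The Proof}

In Steps 1--3 we fix an arbitrary eligibility rule. A pair $(A,t)$ of an allocation and a threshold vector is \emph{certified} if
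\begin{enumerate}
\item[(C1)] every agent $k$ is eligible for $A_k$ at $t$; and
\item[(C2)] every proper subset of every bundle $A_k$ is ordinary at $t$.
\end{enumerate}
By (E1), the empty allocation with $t=0$ is certified.

Given $(A,t)$, let $R$ be the set of agents whose bundles are ordinary. The \emph{eligibility graph} has vertex set $\agents$, and has an arc $j\to k$ whenever $k$ is eligible for $A_j$. The pair is \emph{anchored} if every agent has a directed path, possibly of length zero, to an agent in $R$.

\medskip\noindent\textbf{Step 1:} Raising the thresholds.

\begin{lemma}\label{lem:raise}
If $(A,t)$ is certified and not anchored, then there is a certified pair $(A',t')$ with $\sum_k t'_k>\sum_k t_k$.
\end{lemma}

\begin{proof}
Let $T\neq\emptyset$ be the set of agents with no path to $R$. Each bundle $A_j$ with $j\in T$ is exceptional, and no agent outside $T$ is eligible for it. Both conditions are open in the threshold vector, the second by (E4). Hence there is $\eta>0$ such that they hold at every $s\ge t$ with $\|s-t\|_1\le\eta$. By (E2), at every such $s$, each of these bundles has an eligible agent in $T$.

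Fix $\delta\in(0,1)$. Start with the allocation $A$ and with $s=t$, and repeat the following while $\|s-t\|_1<\eta$.
\begin{itemize}
\item For every $j\in T$, choose an agent $\sigma(j)\in T$ who is eligible at $s$ for the bundle that $j$ currently holds.
\item Choose a cycle of the map $\sigma:T\to T$, possibly a fixed point. Every agent $j$ on the cycle passes her bundle to $\sigma(j)$.
\item Increase $s_k$ by $\delta$ for every agent $k$ on the cycle.
\end{itemize}
The process only permutes the bundles of $T$, so the map $\sigma$ can always be chosen. It ends with an allocation $A^\delta$ and a vector $s^\delta\ge t$ satisfying $\eta\le\|s^\delta-t\|_1\le\eta+n\delta$.

If agent $k$ was never on a cycle, her bundle and her threshold are unchanged. By (E3), she is eligible for $A^\delta_k$ at $s^\delta$. Otherwise, consider the last cycle that contained her. She was eligible for $A_k^\delta$ when she received it, and her threshold was then $s^\delta_k-\delta$. By (E3), she is eligible for $A^\delta_k$ at the vector obtained from $s^\delta$ by lowering coordinate $k$ by $\delta$.

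There are finitely many allocations, and the vectors $s^\delta$ are bounded. So along some sequence $\delta\to0$, the allocation $A^\delta$ equals a fixed $A'$ and $s^\delta$ converges to some $t'$. We have $t'\ge t$ and $\|t'-t\|_1=\eta$. The pair $(A',t')$ satisfies (C1) by (E4). It satisfies (C2) because $A'$ has the same bundles as $A$, and $t'\ge t$.
\end{proof}

\noindent\textbf{Step 2:} Using the pool.

\medskip
For fixed $t$, let $\psi(A)$ be the pair consisting of the number of exceptional bundles in $A$ and the number of allocated items. We order these pairs lexicographically.

\begin{lemma}\label{lem:improve}
Let $(A,t)$ be certified and anchored, with pool $P$. If $P$ is exceptional or $|P|\ge|R|$, then there is a certified pair $(A',t)$ with $\psi(A')>\psi(A)$.
\end{lemma}

\begin{proof}
Suppose first that $P$ is exceptional. Let $Z$ be an inclusion-minimal exceptional subset of $P$, and let $i_0$ be eligible for $Z$. Take a shortest path $i_0\to i_1\to\dots\to i_\ell$ from $i_0$ to $R$. Give $Z$ to $i_0$, give $A_{i_{q-1}}$ to $i_q$ for $1\le q\le\ell$, and return $A_{i_\ell}$ to the pool. We call this a \emph{path exchange}. Every agent is eligible for her new bundle, and all proper subsets of $Z$ are ordinary. So the new pair is certified. The ordinary bundle $A_{i_\ell}$ has been replaced by the exceptional bundle $Z$, and hence $\psi$ has increased.

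Suppose now that $|P|\ge|R|$. Choose distinct items $g_r\in P$ for $r\in R$. If $A_r\cup\{g_r\}$ is ordinary for some $r\in R$, give $g_r$ to $r$. She remains eligible by (E1), since $v_r(A_r\cup\{g_r\})\ge v_r(A_r)\ge t_r$. Condition (C2) still holds, the number of exceptional bundles is unchanged, and one more item is allocated.

In the remaining case, we define a set $B_j$ and an agent $\sigma(j)$ for every $j\in\agents$.
\begin{itemize}
\item For $r\in R$, let $B_r$ be an inclusion-minimal exceptional subset of $A_r\cup\{g_r\}$, and let $\sigma(r)$ be eligible for $B_r$.
\item For $j\notin R$, let $B_j=A_j$, and let $\sigma(j)$ be the successor of $j$ on a shortest path to $R$.
\end{itemize}
In both cases $\sigma(j)$ is eligible for $B_j$, and all proper subsets of $B_j$ are ordinary. Let $C$ be a cycle of the map $\sigma:\agents\to\agents$. It meets $R$, because outside $R$ the map $\sigma$ strictly decreases the distance to $R$.

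Give $B_j$ to $\sigma(j)$ for every $j\in C$. Agents outside $C$ keep their bundles, and all other items form the pool. We call this a \emph{cycle exchange}. The new bundles are disjoint because the $g_r$ are distinct pool items. The new pair is certified, and the number of exceptional bundles has increased by $|C\cap R|\ge1$.
\end{proof}

\noindent\textbf{Step 3:} An extremal pair.

\begin{proof}[Proof of Proposition~\ref{pro:rule}]
For a fixed allocation $A$, the set of vectors $t$ for which $(A,t)$ is certified is closed, by (E4) and the definition of an ordinary set. It is bounded, since (E1) gives $0\le t_k\le v_k(\items)$. There are finitely many allocations, and certified pairs exist. Hence some certified pair maximizes $\sum_k t_k$. Fix its vector $t$, and among the allocations $A$ for which $(A,t)$ is certified, choose one that maximizes $\psi$.

By Lemma~\ref{lem:raise}, the pair $(A,t)$ is anchored. By Lemma~\ref{lem:improve}, its pool $P$ is ordinary and $|P|<|R|$. No agent $i$ envies an ordinary set $S$, because $v_i(A_i)\ge t_i\ge v_i(S)$. Applied to the proper subsets of bundles, this gives (a). Applied to $P$, it gives (b). Applied to the bundles of the agents in $R$, it shows that these agents are unenvied, which gives (c).
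\end{proof}

\noindent\textbf{Step 4:} An eligibility rule for each test.

\medskip
Fix a test $h$. For a set $S$ and thresholds $t$, define the \emph{claim} of agent $i$ against agent $j\neq i$, and the \emph{balance} of agent $k$, by
\[
c_{ij}(S,t)=\max\big\{h_{ij}(v_i(S))-h_{ij}(t_i),\,0\big\},
\qquad
b_k(S,t)=\sum_{j\ne k}c_{kj}(S,t)-\sum_{i\ne k}c_{ik}(S,t).
\]
A claim counts only value above the threshold: all sets with $v_i(S)\le t_i$ are treated as if they were worth exactly $t_i$. Declare $k$ eligible for $S$ at $t$ if
\[
v_k(S)\ge t_k\qquad\text{and}\qquad b_k(S,t)\ge0 .
\]

\begin{lemma}\label{lem:balance}
This is an eligibility rule. Moreover, if every agent $k$ is eligible for $A_k$ at a common vector $t$, then $\Phi_h(A)\ge0$.
\end{lemma}

\begin{proof}
If $S$ is ordinary, all claims and balances are zero. This gives (E1).

For (E2), let $S$ be exceptional, so that $X=\{k: v_k(S)>t_k\}$ is nonempty. The balances of all agents sum to zero, as each claim appears once with each sign. The claims of an agent outside $X$ are zero, so her balance is at most zero. Hence some agent in $X$ has a nonnegative balance, and she is eligible.

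The claim $c_{ij}(S,t)$ depends on $t$ only through $t_i$, and it is continuous and nonincreasing in $t_i$. This gives (E3) and (E4).

Now let every agent be eligible for her bundle at $t$. For $i\ne j$ we have
\[
h_{ij}(v_i(A_i))-h_{ij}(t_i)=c_{ij}(A_i,t),
\qquad
h_{ij}(v_i(A_j))-h_{ij}(t_i)\le c_{ij}(A_j,t),
\]
where the equality uses $v_i(A_i)\ge t_i$. Subtract, sum over all pairs, and group the terms by bundle. This gives
\[
\Phi_h(A)\ \ge\ \sum_{i\ne j}\big(c_{ij}(A_i,t)-c_{ij}(A_j,t)\big)\ =\ \sum_k b_k(A_k,t)\ \ge\ 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal{S}$ be the set of allocations that are EFX with bounded charity. For every test $h$, Proposition~\ref{pro:rule} and Lemma~\ref{lem:balance} provide $A\in\mathcal{S}$ with $\Phi_h(A)\ge0$. The theorem follows from Lemma~\ref{lem:minimax}.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

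We now prove Theorem~\ref{thm:alg}. For envy-freeness in expectation, linear tests suffice. For weights $\lambda=(\lambda_{ij})_{i\ne j}$, write
\[
\Phi_\lambda(A)=\sum_{i\ne j}\lambda_{ij}\big(v_i(A_i)-v_i(A_j)\big).
\]
We construct an oracle that, given a rational $\lambda\ge0$, returns an allocation $A$ with the required ex-post properties and with $\Phi_\lambda(A)\ge0$. We then use the oracle to compute the lottery.

\medskip\noindent\textbf{The eligibility rule.}
Scale $\lambda$ to be integral, and put $\mu_{ij}=(n^2V+1)\lambda_{ij}+1$. If $\Phi_\mu(A)\ge0$, then $(n^2V+1)\Phi_\lambda(A)\ge-n^2V$, and so the integer $\Phi_\lambda(A)$ is nonnegative. It therefore suffices to treat the strictly positive weights $\mu$.

The continuous-time Markov chain on $\agents$ with rates $\mu_{ij}$ is irreducible. Its stationary distribution $\pi$ is positive and can be found by solving a rational linear system. Let $w_1,\dots,w_n$ be positive integers of polynomial bit length, proportional to $1/\pi_1,\dots,1/\pi_n$. Then $f_{ij}=\mu_{ij}/w_i$ is a circulation, that is, $\sum_{j\ne k} f_{kj}=\sum_{i\ne k} f_{ik}$ for every $k$.

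Call $w_i(v_i(S)-t_i)$ the \emph{surplus} of agent $i$ on $S$, and let
\[
p(S)=\max\Big\{0,\ \max_i w_i\big(v_i(S)-t_i\big)\Big\}.
\]
Declare an agent eligible for $S$ if her surplus equals $p(S)$. Conditions (E1)--(E4) follow directly from this definition. If (C1) holds, then $w_i(v_i(A_i)-v_i(A_j))\ge p(A_i)-p(A_j)$ for all $i,j$, and hence
\[
\Phi_\mu(A)\ \ge\ \sum_{i\ne j}f_{ij}\big(p(A_i)-p(A_j)\big)\ =\ 0 .
\]
So it suffices for the oracle to maintain (C1).

\medskip\noindent\textbf{Anchoring.}
Under this rule, a pair satisfying (C1) can be anchored without changing the allocation. Let $T\ne\emptyset$ be the set of agents with no path to $R$. For $j\in T$, let $q_j$ be the maximum of $0$ and the surpluses on $A_j$ of the agents outside $T$. Then $\gamma=\min_{j\in T}(p(A_j)-q_j)$ is positive. Increase $t_k$ by $\gamma/w_k$ for every $k\in T$.

All surpluses of agents in $T$ fall by $\gamma$, so each $j\in T$ remains eligible for $A_j$. By (E3), agents outside $T$ remain eligible for their bundles. Their paths to $R$ avoid $T$, so these paths also survive. For an agent $j$ attaining the minimum, either $A_j$ is now ordinary or an agent outside $T$ is now eligible for it. Thus $T$ shrinks, and the pair is anchored after at most $n$ repetitions. If we start from $t=0$, every $w_kt_k$ remains an integer in $[0,w_kV]$.

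\medskip\noindent\textbf{The oracle for part 1.}
Call $S$ \emph{large} if $v_i(S)>(1+\epsilon)t_i$ for some $i$. Large sets are exceptional. In place of (C2), we maintain that no proper subset of a bundle is large. Start with the empty allocation and $t=0$, and repeat the following.
\begin{enumerate}
\item Anchor the pair.
\item If $P$ is large, perform a path exchange with an inclusion-minimal large set $Z\subseteq P$.
\item Otherwise, if $|P|\ge|R|$, choose distinct $g_r\in P$ for $r\in R$ and perform a cycle exchange with the following sets. If $A_r\cup\{g_r\}$ is large, let $B_r$ be an inclusion-minimal large subset of it. If not, let $B_r=A_r\cup\{g_r\}$.
\item Otherwise, stop and return $A$.
\end{enumerate}
In line~3, an eligible agent for $B_r$ exists. If $B_r$ is exceptional this follows from (E2), and if it is ordinary then $r$ is eligible by (E1). Both exchanges preserve (C1) and the new invariant. By monotonicity, a minimal large subset is found by deleting items one at a time. At termination $|P|<|R|$, and neither $P$ nor any proper subset of a bundle is large. As $v_i(A_i)\ge t_i$, this gives the guarantees of part~1.

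It remains to count iterations. Say that a \emph{crossing} occurs when some threshold first reaches or passes one of the numbers $(1+\epsilon)^\ell$, $\ell=0,1,\dots$. There are at most $n(1+\log_{1+\epsilon}V)$ crossings.

Suppose that an exchange introduces a large set $Z$ as a new bundle, with $v_i(Z)>(1+\epsilon)t_i$. Exchanges move exceptional bundles between agents, but never alter or release them. So $Z$ remains a bundle at least until it becomes ordinary, which requires $t_i\ge v_i(Z)$. Since $v_i(Z)\ge1$, a crossing occurs by then. Consequently, at most $n$ large sets are introduced in any period without a crossing.

An exchange that introduces no large set increases the number of allocated items, so at most $m$ such exchanges occur in a row. The number of iterations is therefore $O(n^2m\,\epsilon^{-1}\log V)$.

\medskip\noindent\textbf{The oracle for part 2.}
Omit line~2, and always take $B_r=A_r\cup\{g_r\}$ in line~3. Every exchange allocates at least one more item, so there are at most $m$ exchanges. Items are added only to ordinary bundles. Hence every nonempty bundle becomes ordinary when its most recent item is removed, and the allocation is EF1. Property (c) follows as before.

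\medskip\noindent\textbf{From the oracle to the lottery.}
Let $\mathcal{S}$ be the set of allocations with the desired ex-post properties. Consider the system
\[
\lambda\ge0,\qquad \Phi_\lambda(A)\le-1\quad\text{for all } A\in\mathcal{S}.
\]
It has $n(n-1)$ variables, and its coefficients are integers of absolute value at most $V$. For every rational $\lambda\ge0$, the oracle finds a violated constraint. So it is a separation oracle, and the system is infeasible. In oracle-polynomial time, the ellipsoid method finds a polynomial-size family $\mathcal{S}'\subseteq\mathcal{S}$ for which the system is already infeasible~\cite[Section~6.5]{GLS88}.

By scaling, for every $\lambda\ge0$ some $A\in\mathcal{S}'$ has $\Phi_\lambda(A)\ge0$. By the minimax theorem, the following linear program in variables $(x_A)_{A\in\mathcal{S}'}$ is feasible:
\[
x\ge0,\qquad\sum_A x_A=1,\qquad \sum_A x_A\big(v_i(A_i)-v_i(A_j)\big)\ge0\quad\text{for all } i\ne j .
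\]
A basic feasible solution has at most $n(n-1)+1$ positive entries, and it is the required lottery. This proves Theorem~\ref{thm:alg}. \qed

\section{Discussion}

For monotone valuations, EFX with bounded charity is compatible with exact ex-ante envy-freeness. We end with three questions that our results do not resolve.

\subsection{The Size of the Pool}

Example~\ref{ex:pool} shows that the bound $|P|\le n-1$ is tight for $n=2$. In the absence of an ex-ante requirement, $n-2$ unallocated items suffice~\cite{Mahara24}. We do not know whether this smaller bound is compatible with ex-ante envy-freeness for $n\ge3$.

\subsection{Complete Allocations}

It remains open whether an exactly ex-ante EF lottery over \emph{complete} EF1 allocations always exists, even for subadditive valuations. Part~2 of Theorem~\ref{thm:alg} falls short of this by at most $n-1$ items, and part~3 of Corollary~\ref{cor:sub} falls short by a constant factor.

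\subsection{Computation}

The stochastic dominance guarantee of Theorem~\ref{thm:main} is existential. Our algorithms guarantee envy-freeness in expectation for the given valuations. Lemma~\ref{lem:raise} takes a limit, which we replaced by a finite procedure only for linear tests. Can a stochastically envy-free lottery as in Theorem~\ref{thm:main} be computed in pseudo-polynomial time?

\appendix
\section{Deferred Proofs}\label{app:proofs}

In both proofs, $A$ is drawn from the lottery of Theorem~\ref{thm:main}, $P$ is its pool, and $U$ is its set of unenvied agents.

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
By subadditivity and (b), $v_i(\items)\le v_i(A_i)+\sum_j v_i(A_j)$. Taking expectations and using ex-ante EF gives $v_i(\items)\le(n+1)\E[v_i(A_i)]$. This is part~1.

For parts~2 and~3, we extend $A$ to a complete allocation $A'$ by distributing $P$ among the agents of $U$. However this is done, for $j\in U$ and every $i$ we have
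\[
v_i(A'_j)\le v_i(A_j)+v_i(P)\le 2v_i(A_i)\le2v_i(A'_i).
\]
The other bundles are unchanged, so $A'$ is $\frac12$-EFX. Suppose that, conditioned on $A$, each agent receives something from $P$ with probability at most $\rho$. Then
\[
\E[v_i(A'_j)]\le\E[v_i(A_j)]+\rho\,\E[v_i(P)]\le(1+\rho)\,\E[v_i(A'_i)],
\]
so the new lottery is ex-ante $\frac1{1+\rho}$-EF.

For part~2, give all of $P$ to a uniformly random agent of $U$. If $P\ne\emptyset$ then $|U|\ge2$ by (c), so we may take $\rho=\frac12$.

For part~3, assign the items of $P$ by a uniformly random injection into $U$. By (c), such injections exist and $|P|/|U|\le\frac{n-1}{n}$, so we may take $\rho=\frac{n-1}{n}$. Removing the new item from an enlarged bundle leaves a set that no agent envies. Together with (a), this shows that $A'$ is EF1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:add}]
Give $P$ to a uniformly random agent of $\agents$. In the eyes of agent $i$, this adds $\E[v_i(P)]/n$ to the expected value of every bundle, so ex-ante EF is preserved. It remains to show that $v_i(A_i)\ge\frac12TPS_i$.

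Write $\tau=TPS_i$, and suppose that $v_i(A_i)<\tau/2$. Let $\bar v(S)=\sum_{g\in S}\min\{v_i(\{g\}),\tau\}$, so that $\bar v(\items)=n\tau$. Consider $j\ne i$. If $|A_j|\le1$, then $\bar v(A_j)\le\tau$. Otherwise $A_j$ is the union of two proper subsets, and (a) gives $\bar v(A_j)\le v_i(A_j)\le2v_i(A_i)<\tau$. By (b), we also have $\bar v(A_i\cup P)\le2v_i(A_i)<\tau$. Summing these $n$ bounds gives $\bar v(\items)<n\tau$, a contradiction.
\end{proof}

\end{document}
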